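\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\F{\mathbb{F}}
\def\ud{\tilde{\delta}}
\def\n{\mathfrak{n}}
\def\l{\mathfrak{l}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Derived lengths of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F G$ be a noncommutative Lie solvable group algebra over a field of characteristic $p>2$, and let $t(G')$ be the nilpotency index of the augmentation ideal of $\F G'$. We show that the Lie derived length of $\F G$ and the derived length of its unit group are both equal to $\log_2t(G')+O(\log\log t(G'))$, uniformly in $\F$ and $G$. The error is bounded when $G'$ has bounded nilpotency class. We also construct, for every odd $p$, finite groups $G$ for which the Lie derived length of $\F G$ is smaller than the strong Lie derived length.
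\end{abstract}

\maketitle

\section{Introduction}

The Lie identities of group algebras have been studied since the work of Passi, Passman and Sehgal \cite{PPS}. Over a field $\F$ of characteristic $p>2$, they showed that $\F G$ is Lie solvable exactly when $G'$ is a finite $p$-group, and Lie nilpotent exactly when $G$ is also nilpotent. The quantitative side of Lie nilpotence is well understood. Bhandari and Passi \cite{BP} proved that the lower and upper Lie nilpotency indices agree for $p>3$, which gives a formula for both. A recent preprint of Gildea \cite{Gi} treats finite $p$-groups for $p=2,3$, and a theorem of Du \cite{Du} transfers these results to unit groups of modular $p$-group algebras.

Much less is known about solvability. Here the problem is to determine the Lie derived length $\dl_L(\F G)$, the strong Lie derived length $\dl^L(\F G)$ and the derived length of the unit group $U(\F G)$. The systematic study of $\dl_L(\F G)$ was begun by Shalev \cite{Sh1,Sh2}. If $t(G')$ denotes the nilpotency index of the augmentation ideal of $\F G'$, then all three numbers are at most $\lceil\log_2t(G')\rceil+1$. The difficulty lies in the lower bounds. For nonabelian $G$ one has $\dl^L(\F G)\geq\lceil\log_2(t(G')+1)\rceil$ by \cite{CS1}, but the terms of the strong series are ideals, and the other two series lack this property. The bound $\lceil\log_2(p+1)\rceil$ was obtained for $\dl_L(\F G)$ in \cite{Sh1}, and for the unit group by Catino and Spinelli \cite{CS2} when $G$ is torsion and nilpotent. Exact values are available for special classes, notably when $G'$ is cyclic (see \cite{BJ} and, for units of $p$-group algebras, \cite{Ba}). We know of no earlier lower bound for either invariant that holds for all $G$ and is asymptotic to the upper bound.

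Our first main result provides such a bound. In Theorem \ref{main} we prove that both $\dl_L(\F G)$ and the derived length of $U(\F G)$ are at least
$$
\log_2t(G')-9\log_2\nu-C,\qquad \nu=2+\min\{\cl(G'),\,\log_2\log_p|G'|\},
$$
where $\cl$ denotes the nilpotency class and $C$ is an absolute constant. This determines the three lengths asymptotically for all Lie solvable group algebras of odd characteristic. For metabelian groups it determines them up to an additive constant.

The method comes from the paper of Siciliano and Usefi \cite{SU} on solvable Poisson algebras, which in turn builds on Sharma and Srivastava \cite{SS} and Zalesskii and Smirnov \cite{ZS}. One substitutes products into brackets known to lie in a Lie ideal and expands by the Leibniz rule. This produces an inclusion that passes from one term of the derived series to the next at the price of a fixed ideal, and that can be iterated. In \cite{SU} each iteration multiplies the exponent by $15$, whereas we need the factor to be exactly $2$. Theorem \ref{doubling} achieves this for a suitable ideal $K$ of an arbitrary associative algebra. We then show that, in a group algebra, the nilpotency index of $K$ is not much smaller than $t(G')$.

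Our second main result concerns the solvable counterpart of the Bhandari--Passi theorem. Lie solvability and strong Lie solvability of $\F G$ are equivalent for $p>2$, and the two lengths coincide when $G'$ is cyclic \cite{BJ}. In Theorem \ref{example} we show that they do not coincide in general, for any odd $p$.

\section{Definitions and notation}

Algebras are associative and unital, unless they are called Lie algebras. We write $[a,b]=ab-ba$ in an algebra and $(g,h)=g^{-1}h^{-1}gh$ in a group. Longer commutators are left-normed. For an algebra $R$ we set $\delta_0(R)=\ud_0(R)=R$ and
$$
\delta_{n+1}(R)=[\delta_n(R),\delta_n(R)],\qquad \ud_{n+1}(R)=[\ud_n(R),\ud_n(R)]R.
$$
The least $n$ with $\delta_n(R)=0$ is $\dl_L(R)$, and the least $n$ with $\ud_n(R)=0$ is $\dl^L(R)$. The derived length of a group $\Gamma$ is $\dl(\Gamma)$. For a nilpotent ideal $J$, the least $n$ with $J^n=0$ is $t(J)$. If $P$ is a finite $p$-group and $\F$ has characteristic $p$, then $\omega(P)$ is the augmentation ideal of $\F P$ and $t(P)=t(\omega(P))$.

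For $x\in R$ put $Y_x=[x,R]$. Let $I_x$ be the ideal and $S_x$ the unital subalgebra generated by $Y_x$. The Leibniz rule gives $I_x=Y_xR=RY_x$, so that $I_x^n=Y_x^nR$. Let $H_x$ be the ideal \emph{of $S_x$} generated by the elements $vwv$ with $v,w\in Y_x$. It contains $svw+wvs$ for all $s,v,w\in Y_x$. We define
$$
K(R)=\sum_{x\in R}RH_x^{30}R .
$$
Note that $K(R)\subseteq[R,R]R$. A homomorphism $R\to R_1$ maps $K(R)$ into $K(R_1)$, and onto $K(R_1)$ if it is surjective.

We use Jennings' theory in the following form (see \cite{J} and \cite[Chapters III and VIII]{Pa}). Let $P=P_1\geq P_2\geq\cdots$ be a series of a finite $p$-group that reaches $1$ and satisfies $(P_i,P_j)\leq P_{i+j}$ and $P_i^p\leq P_{pi}$. Give $g-1$ weight $i$ for $g\in P_i\setminus P_{i+1}$, and filter $\F P$ by the total weight of products of such elements. Then $\gr\F P$ is the restricted enveloping algebra of $\F\otimes\bigoplus_iP_i/P_{i+1}$. For the dimension series $P_i=P\cap(1+\omega(P)^i)$, the filtration is by the powers of $\omega(P)$, and the restricted Lie algebra $\bigoplus_iP_i/P_{i+1}$ is generated by $P/\Phi(P)$. If $w_1,\ldots,w_D$ are the degrees of a homogeneous basis of the latter algebra, then $|P|=p^D$ and
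\begin{equation}\label{jennings}
t(P)=1+(p-1)(w_1+\cdots+w_D).
\end{equation}
All constants implied by the symbol $O$ are absolute.

\section{Lie properties of associative algebras}

Except in Proposition \ref{units}, in this section $R$ is an algebra over an infinite field $\F$ of characteristic not $2$, and $K=K(R)$.

We work in the dual space $M=R^*$, which is a bimodule under $(r\zeta s)(a)=\zeta(sar)$. Thus $[\zeta,r](a)=\zeta([r,a])$. The subspaces $M_j=\{\zeta\in M\mid\zeta(K^j)=0\}$, where $K^0=R$, form an ascending chain of subbimodules. We use without comment the rules
$$
K^iM_{i+j}+M_{i+j}K^i\subseteq M_j,\qquad \zeta K^i\subseteq M_j\ \Longrightarrow\ \zeta\in M_{i+j}.
$$
We begin with a cancellation lemma. Put $J_x=RH_x^5R$, so that $K\subseteq\sum_xJ_x^6$.

\begin{lem}\label{cancel}
Let $\zeta(x)=\mu(x,\ldots,x)$, where $\mu$ is a multilinear map of at most five arguments from $R$ to $M$. If $\zeta(x)J_x\subseteq M_j$ for all $x\in R$, then $\zeta(x)\in M_{j+1}$ for all $x\in R$.
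\end{lem}

\begin{proof}
Fix $x_0,x_1\in R$ and write $\zeta(x_0+\lambda x_1)=\sum_{i=0}^5\lambda^i\zeta_i$. Let $h\in J_{x_0}$. Replacing $x_0$ by $x_0+\lambda x_1$ in the commutators of an expression for $h$, we get a polynomial $\sum_i\lambda^ih_i$ with $h_0=h$ whose value at each $\lambda\in\F$ lies in $J_{x_0+\lambda x_1}$. As $\F$ is infinite, the hypothesis gives
$$
\sum_{i\leq l}\zeta_i\,r\,h_{l-i}\in M_j\qquad(r\in R,\ 0\leq l\leq5).
$$
Taking $r\in J_{x_0}^l$, we obtain $\zeta_lJ_{x_0}^{l+1}\subseteq M_j$ by induction on $l$. Hence $\zeta(x_0+x_1)J_{x_0}^6\subseteq M_j$. Since $x_0$ and $x_1$ are arbitrary, $\zeta(x)K\subseteq M_j$ for all $x$.
\end{proof}

The next theorem is our main tool.

\begin{thm}\label{doubling}
For every $m\geq0$ we have
\begin{equation}\label{double}
[K^{2m+9},R]\subseteq\big[[K^m,R],[K^m,R]\big].
\end{equation}
\end{thm}

\begin{proof}
Put $A=K^m$ and $V=[A,R]$, and let $\tau\in M$ vanish on the Lie ideal $[V,V]$. We must show that $\xi=[\tau,x]$ lies in $M_{2m+9}$ for every $x\in R$.

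Write $r'=[x,r]$, and drop the subscript from $Y_x$, $I_x$ and $H_x$. The letters $s,t,v,w$ denote elements of $Y$. When Lemma \ref{cancel} is applied, they are regarded as functions $v=[x,v_0],\ldots$ of $x$, with $v_0,\ldots$ fixed. Let $\Lambda=RHYHR$. As $H^3\subseteq HYH$ and $H\subseteq I^3$, we have
\begin{equation}\label{J}
J_x\subseteq I^6\Lambda .
\end{equation}

The sign $\equiv$ denotes congruence modulo $M_m$, and $\zeta\in M$ is called \emph{central} if $[\zeta,R]\subseteq M_m$. For $u\in V$ the element $z(u)=[\tau,u]$ is central, because $[z(u),r](a)=\tau([u,[r,a]])$. Since $\xi$ also vanishes on $[V,V]$, the element $[\xi,u]$ is central too. The subspace $A'=[x,A]$ of $V$ is closed under multiplication by $x$ on either side. For $u\in A'$ the Leibniz rule gives
\begin{equation}\label{xiu}
\xi u=z(xu)-xz(u),\qquad u\xi=z(ux)-z(u)x.
\end{equation}
Finally, the identity $ar'=(ar)'-a'r$ and its mirror image show that
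\begin{equation}\label{BI}
BI\subseteq B'R,\qquad IB\subseteq RB'\qquad\text{for every ideal $B$ of $R$}.
\end{equation}

\medskip
\textbf{Step 1}: \emph{For $u\in A'$ and $r\in R$ we have}
$$
[\xi u,r]\equiv[u\xi,r]\equiv-r'z(u),\qquad \xi uv\equiv-vu\xi,\qquad u\xi v\equiv-v\xi u .
$$
The first assertion follows from \eqref{xiu}. Applying it to $u$ and to $ux$, we find
$$
-r'z(u)x+\xi ur'\equiv[\xi ux,r]\equiv-r'z(ux)=-r'z(u)x-r'u\xi,
$$
which is the second assertion. The third follows because $\xi u-u\xi$ is central. In particular, $\xi u$ and $u\xi$ commute with $Y^2$ modulo $M_m$.

\medskip
\textbf{Step 2}: \emph{Let $B=IAI$. If $a\in B$ and $g\in Y^{2i}$, then $\xi(ag)'\equiv\xi a'g$ and $(ga)'\xi\equiv ga'\xi$.} Let $u\in A'$. By \eqref{xiu}, the congruence $\xi uv\equiv-vu\xi$ reads $z(xu+ux)v\equiv z(u)(xv+vx)$. Therefore
$$
z(u)(xv+vx)w\equiv z(xu+ux)vw\equiv z(u)v(xw+wx),
$$
that is, $z(u)(vw)'\equiv0$. Let $Z$ be the subbimodule generated by the central elements $z(u)$ with $u\in A'$. It follows that $Zg'\equiv g'Z\equiv0$. By \eqref{xiu} and \eqref{BI}, both $\xi a$ and $a\xi$ lie in $Z$, and this proves the claim.

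\medskip
\textbf{Step 3}: \emph{If $a\in B$, $\rho\in\{\xi a',a'\xi\}$ and $e=svw-wvs$, then $\rho eI\Lambda\equiv0$.} By Steps 1 and 2, for $g\in Y^2$ the element $\rho g$ is congruent to an element of the same form as $\rho$. So $\rho gg_1\equiv g_1\rho g\equiv\rho g_1g$ for $g,g_1\in Y^2$.

Consider the function $\pi(y_1,\ldots,y_n)=\rho y_1\cdots y_n+M_m$ of $y_1,\ldots,y_n\in Y$, and let $\sigma_i$ interchange the arguments in positions $i$ and $i+2$. By Step 1, $\rho$ can be moved through any initial segment of the word, where it becomes $\pm\xi a'$ or $\pm a'\xi$. Thus two adjacent pairs of letters can be exchanged anywhere, which means that $\pi\circ\sigma_i\sigma_{i+1}=\pi$. Hence $\pi\circ\sigma_i$ does not depend on $i$. If a word has a segment $v_1w_1v_1$, then some $\sigma_j$ fixes it, and so no $\sigma_i$ changes the value of $\pi$ on it. Consequently
$$
\rho etH\equiv0,\qquad H\rho et\equiv0,
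$$
where for the second congruence we first move $\rho$ to the left.

Suppose that $\rho=\xi a'$. Then $\rho et\equiv\xi u$ with $u=(aet)'$. For $h_1,h_2\in H$, Step 1 gives
$$
z(u)h_1r'h_2\equiv-h_1[\rho et,r]h_2\equiv0 .
$$
As $z(u)$ is central, $z(u)\Lambda\equiv0$. Replacing $a$ by $xa$ gives $z(xu)\Lambda\equiv0$, and \eqref{xiu} yields $\rho et\Lambda\equiv0$. If $\rho=a'\xi$, then $\rho et\equiv u\xi$ with $u=(eta)'$, and we argue in the same way with $ax$ in place of $xa$. It remains to note that $Y\Lambda=I\Lambda$.

\medskip
\textbf{Step 4}: \emph{The element $\theta=\xi vw-wv\xi$ lies in $M_{2m+2}$.} For $a\in B$, Steps 1 and 2 give
$$
\xi(vwa)'s\equiv-s(vwa)'\xi\equiv-svwa'\xi\equiv\xi a'svw,\qquad wv\xi a's\equiv\xi a'wvs .
$$
By Step 3 we get $\big(\xi(vwa)'-wv\xi a'\big)I^2\Lambda\equiv0$. Substitute $ar$ for $a$. The terms in which $r$ is not differentiated are congruent to zero, and we are left with $\theta ar'I^2\Lambda\equiv0$. Thus $\theta IAI^4\Lambda\equiv0$.

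By \eqref{J} and Lemma \ref{cancel}, we have $\theta sa\in M_{m+1}$ for all $a\in A$. Hence $\theta s\in M_{2m+1}$, so $\theta I\subseteq M_{2m+1}$. A second application of the lemma proves the claim.

\medskip
\textbf{Step 5}: \emph{The element $\theta=v\xi w-w\xi v$ lies in $M_{2m+4}$.} Let $e=vsw-wsv$. By Step 4, $\theta s-e\xi\in M_{2m+2}$. For $u\in B'$ we have $e\xi u\equiv-u\xi e$, and so $\theta su+u\xi e\in M_{m+2}$. Step 3 now gives $\theta sB'I\Lambda\subseteq M_{m+2}$, whence $\theta sIAI^3\Lambda\subseteq M_{m+2}$ by \eqref{BI}.

For $a\in A$, the expression $\theta sta$ has degree five in $x$, so it lies in $M_{m+3}$ by Lemma \ref{cancel}. Therefore $\theta I^2\subseteq M_{2m+3}$, and the lemma applies once more.

\medskip
\textbf{Step 6}: \emph{The element $\eta=\xi v+v\xi$ satisfies $[\eta,A]\subseteq M_{m+6}$.} We use an argument of Posner \cite{Po}. Put $d(r)=[\eta,r]$ and compute modulo $M_{2m+4}$. By Steps 4 and 5 we have $d(Y)=0$. Applying $d$ to $(r_1r_2)'$, we obtain
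$$
r_1'd(r_2)+d(r_1)r_2'=0 .
$$
Substituting $r_1w$ for $r_1$ gives $d(r_1)wr_2'=-r_1'w\,d(r_2)$. On the other hand, two applications of the displayed relation give $d(r_1)wr_2'=r_1'w\,d(r_2)$. Hence $d(R)I^2\subseteq M_{2m+4}$, and $d(R)\subseteq M_{2m+5}$ by Lemma \ref{cancel}. This settles the case $m=0$. For $m\geq1$ and $k_i\in K$ we conclude that
$$
d(k_1\cdots k_m)=\sum_ik_1\cdots k_{i-1}\,d(k_i)\,k_{i+1}\cdots k_m\in M_{m+6}.
$$

\medskip
\textbf{Step 7}: \emph{We have $\eta\in M_{2m+7}$.} For $u\in A'$, Step 1 gives
$$
\eta u+u\eta\equiv\xi vu+uv\xi\equiv[\xi,[v,u]],
$$
which is central. By Step 6 it follows that $[\eta u,R]\subseteq M_{m+6}$. Thus
$$
\eta ur'=[\eta ux,r]-[\eta u,r]x\in M_{m+6},
$$
and $\eta AI^2\subseteq M_{m+6}$ by \eqref{BI}. Lemma \ref{cancel} yields $\eta A\subseteq M_{m+7}$, as required.

\medskip
\textbf{Step 8}: \emph{We have $\xi\in M_{2m+9}$.} Since $xv\in Y$, Step 7 shows that
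$$
[\xi,x]v=(\xi xv+xv\xi)-x(\xi v+v\xi)\in M_{2m+7}.
$$
Hence $[\xi,x]\in M_{2m+8}$ by Lemma \ref{cancel}. Following \cite{Po} again, put $d(r)=[\tau,r]$ and compute modulo $M_{2m+8}$. The identity $[d(x),x]=0$ linearizes to $[d(x),r]+[d(r),x]=0$. Substituting $xr$ for $r$, we get $d(x)[r,x]=0$. So $\xi I\subseteq M_{2m+8}$, and a last application of Lemma \ref{cancel} finishes the proof.
\end{proof}

\begin{cor}\label{lie}
If $\delta_n(R)=0$ with $n\geq1$, then $K^{9\cdot2^{n-1}}=0$.
\end{cor}

\begin{proof}
By induction on $n$, we have $[K^m,R]\subseteq\delta_n(R)$ for $m=9(2^{n-1}-1)$. Since $a[r,s]=[ar,s]-[a,s]r$, it follows that $K^{m+1}\subseteq K^m[R,R]R=0$.
\end{proof}

The inclusion \eqref{double} also controls group commutators.

\begin{prop}\label{units}
Let $R$ be any ring and $K\subseteq[R,R]R$ a nilpotent ideal satisfying \eqref{double} for all $m$. If $\dl(1+K)\leq n$, then $K^{31\cdot2^n}=0$.
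\end{prop}

\begin{proof}
Put $V_m=[K^m,R]$. For $i\geq 1$ the identity
$$
[k_1\cdots k_i,b]=\sum_l[k_l,\,k_{l+1}\cdots k_i\,b\,k_1\cdots k_{l-1}]
$$
shows that $[K^i,K^j]\subseteq V_{i+j-1}$. Let $\Gamma_j$ be the $j$th derived subgroup of $1+K$, and let $m_j=31\cdot2^j-9$. We claim that
\begin{equation}\label{approx}
1+V_m\subseteq\Gamma_j(1+K^{m+12})\qquad\text{for all }m\geq m_j .
\end{equation}
This is clear for $j=0$. Assume it for $j$, and fix $m\geq m_j$. The set
$$
\Sigma=\{c\in K^{2m}\mid1+c\in\Gamma_{j+1}(1+K^{3m})\}
$$
is an additive group. Let $l\geq m$ and $a,b\in V_l$. Choose $1+a_1,1+b_1\in\Gamma_j$ with $a-a_1,b-b_1\in K^{l+12}$. Their group commutator is congruent to $1+[a_1,b_1]$ modulo $K^{3l}$, so $[a_1,b_1]\in\Sigma$. Moreover, $[a,b]-[a_1,b_1]\in V_{2l+11}$. By \eqref{double},
$$
V_{2l+9}\subseteq\Sigma+V_{2(l+1)+9}\qquad\text{for all }l\geq m .
$$
As $K$ is nilpotent, $V_{2m+9}\subseteq\Sigma$. Given $q\geq m_{j+1}=2m_j+9$, take $m=\lfloor(q-9)/2\rfloor$. Then $m\geq m_j\geq22$, so $3m\geq q+12$, and $V_q\subseteq V_{2m+9}$. This proves \eqref{approx} for $j+1$.

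Now let $\Gamma_n=1$ and $m=m_n$. Then $V_m\subseteq K^{m+12}$. As in Corollary \ref{lie} we get $K^{m+1}\subseteq K^{m+12}$, which forces $K^{m+1}=0$.
\end{proof}

To apply these results we need a supply of elements of $K$. We use Shirshov's height theorem with the bound of Belov and Kharitonov \cite{BK}: for each $n$ there is a number $h_n$ such that every $d$-generated algebra with a polynomial identity of degree $n$ is spanned by products $u_1^{e_1}\cdots u_h^{e_h}$, where $h\leq h_nd$ and the $u_i$ are words of length less than $n$ in the generators.

\begin{prop}\label{few}
There is an absolute constant $c_1$ with the following property. Let $d,\ell\geq2$ and $r_1,\ldots,r_d\in R$. Let $f$ be a product of at most $\ell$ factors, each of the form $r_i$ or $[r_i,r_j]$. If at least $c_1d^2\log_2(d\ell)$ of the factors are commutators, then $f\in K$.
\end{prop}

\begin{proof}
We first show, by a set-pair argument in the style of Bollob\'as \cite{Bo}, that $Y_x^{4m}\subseteq H_x$ in every algebra of dimension less than $2^m$. Modulo $H_x$, a product of elements of $Y_x$ is an alternating function of the factors in odd positions. Suppose that $y_1\cdots y_{4m}\notin H_x$, where $y_i\in Y_x$. For $T\subseteq\{1,\ldots,m\}$, exchange $y_{2i-1}$ with $y_{2m+2i-1}$ for all $i\in T$. Let $a_T$ and $b_T$ be the products of the first and the last $2m$ factors of the new word. Then $a_Tb_T\notin H_x$, whereas $a_Tb_{T_1}\in H_x$ for $T\neq T_1$. So the $2^m$ elements $a_T$ are linearly independent, a contradiction.

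To prove the proposition, we may assume that $R$ is free on $r_1,\ldots,r_d$. Then $K$ is graded, since $\F$ is infinite. It is thus enough to show that $f$ vanishes in the quotient $\bar R$ of $R/K$ by the components of degree greater than $2\ell$. We have $K(\bar R)=0$, so $\bar R$ satisfies the identity $[x,y]^{90}=0$, of degree $180$. By the height theorem,
$$
\dim\bar R\leq\big((d+1)^{180}(2\ell+1)\big)^{h_{180}d}<2^m
$$
for some $m=O(d\log(d\ell))$. Hence $I_x^{120m}=Y_x^{120m}\bar R\subseteq H_x^{30}\bar R=0$ for every $x\in\bar R$. If $f$ has at least $120md$ commutator factors, then its image lies in $I_{r_i}^{120m}$ for some $i$, and so it is zero.
\end{proof}

\section{Derived lengths of group algebras}

From now on $p$ is an odd prime and $k$ is the algebraic closure of $\F_p$. We need three lemmas. The first compares the nilpotency index of $K(kG)$ with the order of $G'$. It relies on a theorem of Vaughan-Lee \cite{VL}: if all conjugacy classes of a finite $p$-group $P$ have size at most $p^b$, then $|P'|\leq p^{b(b+1)/2}$.

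\begin{lem}\label{order}
If $G$ is a finite group with $|G'|=p^D$, then $D<2^{14}\,t(K(kG))$.
\end{lem}

\begin{proof}
Put $K=K(kG)$, and suppose first that $G$ is a $p$-group. We prove by induction on $D$ that $K^{\lfloor D/8190\rfloor}\neq0$. We may assume that $D\geq8190$.

We claim that there are a normal subgroup $B\leq G'$ of $G$ with $|B|\leq p^{8190}$, a subgroup $G_0$ with $G_0'\leq B$, and an element $x\in G_0$ with at least $p^{90}$ conjugates in $G_0$. Take an ascending chief series $(N_i)$ of $G$, and let $i$ be least with $|N_i'|\geq p^{8100}$. If $|N_i':N_{i-1}'|\leq p^{90}$, take $B=N_i'$ and $G_0=N_i$, and apply \cite{VL}. Otherwise choose $B$ normal in $G$ with $N_{i-1}'\leq B\leq N_i'$ and $|B:N_{i-1}'|=p^{90}$. Write $N_i=\langle x\rangle N_{i-1}$. The map $y\mapsto(x,y)N_{i-1}'$ is a homomorphism of $N_{i-1}$ onto $N_i'/N_{i-1}'$. We let $G_0$ be generated by $x$ and the preimage of $B/N_{i-1}'$. This proves the claim.

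Let $B=B_0>\cdots>B_n=1$ be part of a chief series of $G$. The subgroups $C_j=\{y\in G_0\mid(x,y)\in B_j\}$ descend from $G_0$ to the centralizer of $x$ in $G_0$, and $|C_{j-1}:C_j|\leq p$. So there are $y_1,\ldots,y_{90}\in G_0$ such that the elements $c_i=(x,y_i)$ lie in pairwise distinct sets $B_{j-1}\setminus B_j$. Give the elements of $B_{j-1}\setminus B_j$ weight $(2p)^j$. Then
$$
\gr kB=k[Z_1,\ldots,Z_n]/(Z_1^p,\ldots,Z_n^p),
$$
and $G$ acts trivially on this algebra. The leading terms of the $c_i-1$ are nonzero multiples of distinct variables, so their product $\mu$ is nonzero.

Put $v_i=[x,y_i]=y_ix(c_i-1)$ and $g=y_1x\cdots y_{90}x$. Since $G_0'\leq B$, the product of the $v_i$ in any order has the form $g\beta$, where $\beta\in kB$ has leading term $\mu$. Therefore
$$
g^{-1}\prod_{j=1}^{30}\big(v_{3j-2}v_{3j-1}v_{3j}+v_{3j}v_{3j-1}v_{3j-2}\big)
$$
is an element of $K\cap kB$ with leading term $2^{30}\mu$. Every nonzero ideal of $kB$ contains $\hat B=\sum_{b\in B}b$, so $\hat B\in K$. By induction, some $\alpha\in K^{\lfloor D/8190\rfloor-1}$ has nonzero image in $k[G/B]$. Then $\alpha\hat B\neq0$, which completes the induction.

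In general, $G$ has a normal Sylow $p$-subgroup $P$ with an abelian complement $Q$. If $|P'|\geq p^{D/2}$, we apply the first case to $P$. Otherwise we pass to $G/P'$. Now $P$ is abelian, and $N=G'=(P,Q)$ has order at least $p^{D/2}$. By coprime action, the $Q$-module $N$ has no trivial composition factor. Each composition factor is therefore moved by at least half of the elements $x\in Q$, and for such $x$ the map $x-1$ is bijective on it. By averaging, there is $x\in Q$ for which the subgroup $N_x=\{n^{-1}xnx^{-1}\mid n\in N\}$ has order at least $p^{D/4}$. The elements
$$
[x,nx^{-1}]=n(n^{-1}xnx^{-1}-1)\qquad(n\in N)
$$
of $Y_x$ commute, so the product of any three of them lies in $H_x$. Hence $\omega(N_x)^{90}\subseteq K$, and $K^{\lfloor D/360\rfloor}\neq0$ by \eqref{jennings}.
\end{proof}

The second lemma is linear algebra. The idea of identifying variables by repeated halving is borrowed from identity testing for read-once algebraic branching programs (see \cite{FS}).

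\begin{lem}\label{merge}
Let $X$ be a finite-dimensional $\F_p$-space and $f$ a nonzero multilinear form on $X^\ell$, where $\ell<2^m$. Suppose that for each $j$ the pairing of $X^{\otimes j}$ with $X^{\otimes(\ell-j)}$ defined by $f$ has rank less than $2^m$. Then $f$ is nonzero on $X_1^\ell$ for some subspace $X_1$ of dimension at most $m(m^2+1)$.
\end{lem}

\begin{proof}
Extend scalars to $k$. Call a partition of $\{1,\ldots,\ell\}$ \emph{good} if $f$ remains a nonzero polynomial when the arguments within each block are identified.

Suppose that a good partition has blocks $\alpha_1,\ldots,\alpha_m$ inside $\{1,\ldots,j\}$ and blocks $\beta_1,\ldots,\beta_m$ inside $\{j+1,\ldots,\ell\}$. We claim that merging $\alpha_i$ with $\beta_i$ gives a good partition for some $i$. Choose values for the remaining blocks and vectors $a_i^0,a_i^1$ for $1\leq i\leq m$. For $\epsilon,\epsilon'\in\{0,1\}^m$, let $f_{\epsilon,\epsilon'}$ be the value of $f$ when $\alpha_i$ receives $a_i^{\epsilon_i}$ and $\beta_i$ receives $a_i^{1-\epsilon_i'}$. As $k$ is infinite, the choices can be made so that all $f_{\epsilon,\epsilon}$ are nonzero. If the claim fails, then $f_{\epsilon,\epsilon'}=0$ for $\epsilon\neq\epsilon'$, contrary to the bound on the rank.

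Next, suppose that the points of an interval of length at most $2^i$ are singletons of a good partition. Then they can be merged into at most $1+im$ blocks so that the partition stays good. Indeed, treat the two halves by induction. As long as each half entirely contains at least $m$ blocks, merge a block of one half with a block of the other. At the end, one of the halves has fewer than $m$ unmerged blocks, so the total is at most $1+(i-1)m+m$.

Hence there is a good partition with at most $m^2+1$ blocks. The corresponding polynomial has degree $\ell<p^m$, so it is nonzero at some vectors of $X\otimes\F_{p^m}$. Expand these vectors in an $\F_p$-basis of $\F_{p^m}$, and let $X_1$ be the span of their components.
\end{proof}

Let $G$ be a finite group with $|G'|=p^D>1$, and let $\n$ be the restricted Lie algebra of the dimension series of $G'$. Its first component is $W=G'/\Phi(G')$. We denote by $\l_i=[W,\ldots,W]$ the span of the Lie products of $i$ elements of $W$. Note that $\l_i=0$ for $i>\cl(G')$, and in particular for $i>D$. The third lemma shows that even very long products can be built from few elements of $G$.

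\begin{lem}\label{span}
Suppose that $G$ is generated by $2D$ elements. Then $\l_i$ is spanned by products $[v_1,\ldots,v_i]$ for each of which there is a subgroup $G_0$, generated by $O(\log^4(D+1))$ elements, such that $v_1,\ldots,v_i$ lie in the image of $G_0'$ in $W$.
\end{lem}

\begin{proof}
Regard $W$ as a right module for the abelian group $G/G'$. Put $W_0=W$ and $W_{j+1}=\sum_{g\in G}W_j(g-1)$. Since $\dim W\leq D$, we have $W_D=W_{D+1}$, so $W_D$ has no nonzero trivial quotient.

Each nontrivial composition factor of $W$ is moved by at least half of the elements of $G$. By repeated averaging we find $q_1,\ldots,q_b\in G$, with $b\leq1+\log_2D$, such that every such factor is moved by some $q_l$. Then $W_D=\sum_lW_D(q_l-1)$, since otherwise the quotient by this submodule would have a trivial simple quotient. Thus every element of $W_D$ is the image of a product of $b$ commutators.

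Let $s_1,\ldots,s_{2D}$ generate $G$, and put $X=\F_p^{2D}\oplus W_D$. If $x\in X$ has first component $(\lambda_1,\ldots,\lambda_{2D})$ with $0\leq\lambda_l<p$, set $g(x)=s_1^{\lambda_1}\cdots s_{2D}^{\lambda_{2D}}$. For $0\leq j<D$ define
$$
\gamma_j(g_0,\ldots,g_{j+1})=\overline{(g_0,g_1)}\,(g_2-1)\cdots(g_{j+1}-1)\in W_j ,
$$
where the bar denotes the image in $W$. Modulo $W_{j+1}$, this map is a homomorphism in each argument, and its values span $W_j$. Let $\beta_j\colon X^{j+2}\to W_j$ be the multilinear map that depends only on the first components and sends a tuple of standard basis vectors to the value of $\gamma_j$ on the corresponding generators. Then
\begin{equation}\label{beta}
\beta_j(x_0,\ldots,x_{j+1})\equiv\gamma_j\big(g(x_0),\ldots,g(x_{j+1})\big)\pmod{W_{j+1}} .
\end{equation}
Let $\beta_D\colon X\to W_D$ be the projection.

Let $\varphi$ be a nonzero linear form on $\l_i$. It suffices to find a product of the required kind on which $\varphi$ does not vanish. Choose $j_1,\ldots,j_i\in\{0,\ldots,D\}$ with maximal sum such that $\varphi([W_{j_1},\ldots,W_{j_i}])\neq0$. On these subspaces, $\varphi([v_1,\ldots,v_i])$ depends only on $v_l$ modulo $W_{j_l+1}$ whenever $j_l<D$. Hence
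$$
f=\varphi\big([\beta_{j_1}(\cdots),\ldots,\beta_{j_i}(\cdots)]\big)
$$
is a nonzero multilinear form in at most $D(D+1)$ arguments from $X$.

An initial segment of the arguments enters $f$ only through the tensor product of at most two vectors. One is the Lie product of the completed entries, which lies in $\n$. The other is the completed part of the current entry, which is either a single vector of $X$ or a value of some $\beta_j$ in $W$. So the ranks in Lemma \ref{merge} are at most $3D^2$. By that lemma, $f$ is nonzero on a tuple taken from a set $\mathcal X$ of $O(\log^3(D+1))$ vectors.

Let $G_0$ be generated by the elements $g(x)$ and by the entries of the $b$ commutators expressing $\beta_D(x)$, for all $x\in\mathcal X$. By \eqref{beta}, every entry $\beta_{j_l}(\cdots)$ can be replaced by an element of the image of $G_0'$ without changing the value of $\varphi$.
\end{proof}

We can now prove our first main result.

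\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\F$ be a field of characteristic $p>2$ and $G$ a group such that $G'$ is a nontrivial finite $p$-group. Put
$$
\nu=2+\min\{\cl(G'),\,\log_2\log_p|G'|\}.
$$
If $n$ is any of the numbers $\dl_L(\F G)$, $\dl^L(\F G)$ and $\dl(U(\F G))$, then
$$
\log_2t(G')-9\log_2\nu-C\ \leq\ n\ \leq\ \lceil\log_2t(G')\rceil+1 .
$$
\end{thm}

\begin{proof}
The ideal $\Omega=\omega(G')\F G$ has nilpotency index $t(G')$, and $\F G/\Omega$ is commutative. So for $j\geq1$ we have $\delta_j(\F G)\subseteq\ud_j(\F G)\subseteq\Omega^{2^{j-1}}$, and the $j$th derived subgroup of $U(\F G)$ lies in $1+\Omega^{2^{j-1}}$. This gives the upper bound.

The ideal $K=K(kG)$ is nilpotent, since it lies in $\omega(G')kG$. We first observe that
\begin{equation}\label{tK}
t(K)\leq2^{n+5}.
\end{equation}
The Lie derived length is not affected by extension of scalars, so for the first two values of $n$ this follows from Corollary \ref{lie}. For the third, note that $K$ is stable under the Galois group of $k$ over $\F_p$. Hence $K=K_0\otimes k$ for an ideal $K_0$ of $\F_pG$. The hypotheses of Proposition \ref{units} hold for $K$ by Theorem \ref{doubling}, and they descend to $K_0$. As $1+K_0\leq U(\F G)$, we obtain \eqref{tK}.

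It remains to show that
\begin{equation}\label{goal}
t(G')=O\big(\nu^9\,t(K)\big).
\end{equation}
Passing to a subgroup or a quotient of $G$ does not increase $t(K)$. Let $|G'|=p^D$. As $G'$ is generated by $D$ commutators, we may assume that $G$ has $2D$ generators. The center of $G$ then has finite index and is finitely generated, so it contains a torsion-free subgroup of finite index. This subgroup meets $G'$ trivially, and after factoring it out we may assume that $G$ is finite.

We claim that each $\l_i$ is spanned by products $[\bar c_1,\ldots,\bar c_i]$ with $c_l\in G'$ of the following kind. There is a set $T\subseteq G$ of at most $d=O(\nu^4)$ elements, depending on the product, such that every $c_l-1$ is a product of at most $b=O(2^\nu)$ factors, one of the form $[g,h]$ with $g,h\in T$ and the others in $T$. We use the formula
$$
a^{-1}(g,h)a-1=a^{-1}g^{-1}h^{-1}[g,h]a .
$$
If $\nu=2+\cl(G')$, we take the $c_l$ to be commutators. Then $d=4\cl(G')$ and $b=3$ suffice. Otherwise $\nu=2+\log_2D$, and we apply Lemma \ref{span}, letting $T$ consist of the generators of $G_0$ and their inverses. The image of $G_0'$ in $W$ is the $G_0$-submodule generated by the classes of the $(g,h)$ with $g,h\in T$. It has dimension at most $D$, so it is spanned by the classes of elements $a^{-1}(g,h)a$ in which $a$ is a product of at most $D$ elements of $T$. Thus $b=2D+3$ suffices, and the claim is proved.

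Choose an integer $L=O(\nu^9)$ with $L\geq c_1d^2\log_2(dbL)$, where $c_1$ is the constant of Proposition \ref{few}. By that proposition, any product of $L$ elements $c_l-1$ attached to the same set $T$ lies in $K$.

The restricted Lie algebra $\n$ is generated by its Lie subalgebra $\sum_i\l_i$, so it is spanned by the iterated $p$th powers of any spanning set of that subalgebra. Hence $\n$ has a homogeneous basis, of degrees $w_1,\ldots,w_D$, consisting of the leading terms of elements $y_1,\ldots,y_D\in kG'$ of the form
$$
[c_1-1,\ldots,c_i-1]^{p^j},
$$
with the $c_l$ as in the claim. The power $y_r^{p-1}$ is a linear combination of products of $(p-1)w_r$ factors $c_l-1$. Therefore $y_r^{p-1}\in K^{\lfloor(p-1)w_r/L\rfloor}$. By the Poincar\'e--Birkhoff--Witt theorem in $\gr kG'$, the product $y_1^{p-1}\cdots y_D^{p-1}$ is not zero. Using \eqref{jennings}, we conclude that
$$
t(K)\geq1+\sum_{r=1}^D\Big\lfloor\frac{(p-1)w_r}{L}\Big\rfloor\geq\frac{t(G')}{L}-D .
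$$
Together with Lemma \ref{order}, this gives $t(G')\leq(2^{14}+1)L\,t(K)$, which is \eqref{goal}.
\end{proof}

\begin{rem}
The lower bound for $\dl_L(\F G)$ fails in characteristic $2$. If $G$ is a dihedral $2$-group, then $\F G$ embeds in the $2\times2$ matrices over a commutative $\F$-algebra. Hence $\dl_L(\F G)\leq3$, while $G'$ is cyclic and $t(G')=|G'|$ is unbounded.
\end{rem}

Our second main result shows that the two Lie derived lengths, although close, can be different.

\begin{thm}\label{example}
Let $\F$ be a field of characteristic $p>2$, and let $n$ be an integer with $2^{n-3}\geq18p$. Then there is a finite group $G$, with a subgroup of index $2$ and exponent $p$, such that
$$
\dl_L(\F G)\leq n<\dl^L(\F G).
$$
\end{thm}

\begin{proof}
Define words $E_j,O_j$ of length $2^{j-3}$ in two letters $E,O$ by
$$
E_3=E,\qquad O_3=O,\qquad E_{j+1}=O_jO_j,\qquad O_{j+1}=O_jE_j .
$$
Let $E$ occur $\alpha$ times and $O$ occur $\beta$ times in $O_n$. Put $r=\lceil\alpha/(p-1)\rceil$ and $s=\lceil5\beta/(p-1)\rceil$. Let $P$ be the direct product of $r$ nonabelian groups $\langle x_i,y_i\rangle$ of order $p^3$ and exponent $p$, and of $s$ cyclic groups $\langle u_j\rangle$ of order $p$. Let $\sigma$ be the automorphism that inverts all $x_i$, $y_i$ and $u_j$. We set $G=P\rtimes\langle\sigma\rangle$, $R=\F G$ and $S=\F P$. Write $S=S^+\oplus S^-$ for the eigenspace decomposition under $\sigma$, and call the elements of the two summands even and odd.

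Let $(S_i)$ be the filtration of $S$ given by the series $P_1=P$, $P_2=P_3=P'$, $P_4=1$. Then $\gr S$ is a commutative truncated polynomial algebra. Its generators are $X_i,Y_i,U_j$ of degree $1$ and $Z_i$ of degree $3$, the latter corresponding to $(x_i,y_i)$. Hence $[S_i,S_j]\subseteq S_{i+j+1}$. The top degree of $\gr S$ is
\begin{equation}\label{top}
(p-1)(5r+s)<5\cdot2^{n-3}+6(p-1).
\end{equation}

\medskip
\textbf{Step 1}: $\ud_n(R)\neq0$. Let $e=(1+\sigma)/2$ and $f=1-e$. If $a$ is odd, then $ea=af$ and $fa=ae$. So for every $b\in R$ we have
$$
ab=e[ea,fb]+f[fa,eb].
$$
Thus $ab\in\ud_{j+1}(R)$ whenever $a,b\in\ud_j(R)$ and $a$ is odd. It follows that $\ud_1(R)$ contains the odd elements, $\ud_2(R)$ contains the products of two or three odd elements, and $\ud_3(R)$ contains the products of five. By induction on $j$, the words $E_j$ and $O_j$ take respectively even and odd values in $\ud_j(R)$ if each letter $E$ is replaced by some even element of $\ud_3(R)$ and each letter $O$ by some odd one.

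For a generator $g\in\{x_i,y_i,u_j\}$, the element $\tilde g=(g-g^{-1})/2$ is odd and congruent to $g-1$ modulo $S_2$. The commutator $[\tilde x_i,\tilde y_i]$ has leading term $Z_i$. So $[\tilde x_i^2,\tilde y_i^2]$ is an even element of $\ud_3(R)$ with leading term $4X_iY_iZ_i$. In $O_n$, replace each $E$ by such an element and each $O$ by a product of five elements $\tilde u_j$. By the choice of $r$ and $s$, we can do this using each index $i$ and each index $j$ at most $p-1$ times. The resulting element of $\ud_n(R)$ has a nonzero leading term.

\medskip
\textbf{Step 2}: $\delta_n(R)=0$. Put $S_i^\pm=S_i\cap S^\pm$. For nonnegative integers $l,h$ with $|l-h|=1$, let
$$
R(l,h)=S_l^+\oplus S_l^-\oplus S_l^-\sigma\oplus S_h^+\sigma .
$$
We claim that $[R(l,h),R(l,h)]\subseteq R(l+h,2l)$. If $a,b\in S$ have parities $|a|,|b|$, then
$$
[a\sigma^i,b\sigma^j]=\big((-1)^{i|b|}ab-(-1)^{j|a|}ba\big)\sigma^{i+j}.
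$$
Up to the order of the two entries, the coefficient is $\pm[a,b]$ except in the following cases:
$$
[S_l^-,S_l^-\sigma]\subseteq S_{2l}^+\sigma,\qquad[S_h^+\sigma,S_l^-\sigma^j]\subseteq S_{l+h}^-\sigma^{j+1}.
$$
In all other cases the weight goes up by one. Thus $[S_l^+,S_h^+\sigma]\subseteq S_{l+h+1}^+\sigma\subseteq S_{2l}^+\sigma$. The remaining brackets have no component in $S^+\sigma$, and their weight is at least $2\min\{l,h\}+1=l+h$. This proves the claim.

Since $R=\F+R(1,0)$, we obtain $\delta_n(R)\subseteq R(l,h)$ with $|l-h|=1$ and $2l+h=2^{n+1}$. Both $l$ and $h$ are at least
$$
\frac{2^{n+1}-2}{3}=5\cdot2^{n-3}+\frac{2^{n-3}-2}{3}>5\cdot2^{n-3}+6(p-1).
$$
By \eqref{top}, we have $R(l,h)=0$.
\end{proof}

We close with some consequences of Theorem \ref{main} and its proof. By \cite{PPS}, the theorem applies to every noncommutative Lie solvable group algebra of odd characteristic.

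\begin{cor}\label{final}
Let $\F G$ be a noncommutative Lie solvable group algebra of characteristic $p>2$, and let $n$ be either $\dl_L(\F G)$ or $\dl(U(\F G))$.
\begin{enumerate}
\item We have $n=\log_2t(G')+O(\log\log t(G'))$.
\item If $G$ is metabelian, then $n=\log_2t(G')+O(1)$.
\item We have $\log_p|G'|<2^{n+19}$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{jennings} we have $\nu\leq2+\log_2t(G')$, and $\nu\leq3$ if $G$ is metabelian. This gives (1) and (2). Part (3) follows from \eqref{tK} and Lemma \ref{order}, after the reduction to finite groups made in the proof of Theorem \ref{main}.
\end{proof}

Two finer questions are not answered here. We do not know whether the term $9\log_2\nu$ can be omitted from Theorem \ref{main} when $G'$ has unbounded class. Also, the groups in Theorem \ref{example} are not nilpotent, and we do not know whether $\dl_L(\F G)=\dl^L(\F G)$ for all finite $p$-groups $G$ with $p$ odd.

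\end{document}
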